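\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nonlinear stability of the peaked periodic wave]{\bf Sharp nonlinear stability of the peaked periodic wave in the reduced Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peaked periodic wave of the reduced Ostrovsky equation is known to be linearly and spectrally unstable in $L^2$. We prove that it is nevertheless orbitally stable in $L^2$ under the nonlinear flow of entropy solutions. Every co-periodic perturbation with zero mean and small $L^2$ norm $\delta$ yields a solution which stays within $C\delta^{3/4}$ of the orbit of the wave for all positive times. No sign or regularity condition is imposed, and shocks are allowed. The exponent $3/4$ is optimal. We also show that the wave is nonlinearly unstable in $H^s$ for $1/2\le s<3/2$.
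\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the reduced Ostrovsky equation \cite{Ostrov},
\begin{equation}\label{redOst}
\left\{\begin{array}{l} u_t+uu_x=\partial_x^{-1}u,\quad t>0,\\ u|_{t=0}=u_0,\end{array}\right.
\end{equation}
in the space $\dot L^2_{\rm per}$ of square integrable $2\pi$-periodic functions with zero mean. Here $\partial_x^{-1}$ is the anti-derivative with zero mean.

Smooth solutions of \eqref{redOst} are global if $1-3u_0''>0$, and may break in finite time otherwise \cite{GHJ,GrP,LPS}. After breaking they are continued uniquely as entropy solutions \cite{CdR,CRR}, which are recalled in Definition \ref{def-entropy}.

The equation has a family of smooth periodic travelling waves, whose stability was studied in \cite{GP17,JP}. The family ends at the peaked wave
\begin{equation}\label{peak}
U_*(z)=\frac{3z^2-\pi^2}{18},\quad z=x-c_*t\in[-\pi,\pi],\qquad c_*=\frac{\pi^2}{9}.
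\end{equation}
Geyer and Pelinovsky \cite{GP19} proved that this wave is unique among peaked waves with one minimum per period; see also \cite{BD}. They also proved that it is linearly unstable: solutions of the linearized equation can grow like $e^{\pi t/6}$ in $L^2$. In \cite{GP20} they showed that the spectrum of the linearized operator is the whole strip $|{\rm Re}\,\lambda|\le\pi/6$. Both papers leave the nonlinear problem open, and we are not aware of a later solution.

In this paper we solve the nonlinear problem for co-periodic perturbations. In $L^2$ the answer is the opposite of the linear one. We write
$$\dist_X(u):=\inf_{a\in\mathbb R}\|u-U_*(\cdot-a)\|_X.$$

\begin{theorem}\label{main}
There exist $\delta_0>0$ and $C>0$ such that the following holds for entropy solutions of \eqref{redOst}.
\begin{enumerate}
\item {\bf Stability:} If $u_0\in\dot L^2_{\rm per}$ and $\delta:=\|u_0-U_*\|_{L^2}\le\delta_0$, then
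$$\sup_{t\ge0}\dist_{L^2}(u(t))\le C\delta^{3/4},\qquad \sup_{t\ge1}\dist_{L^\infty}(u(t))\le C\delta^{1/2}.$$
\item {\bf Sharpness:} For every $\delta\in(0,\delta_0]$ there are a Lipschitz function $u_0\in\dot L^2_{\rm per}$ with $\|u_0-U_*\|_{L^2}=\delta$ and a time $t\ge1$ such that
$$\dist_{L^2}(u(t))\ge C^{-1}\delta^{3/4},\qquad \dist_{L^\infty}(u(t))\ge C^{-1}\delta^{1/2}.$$
\item {\bf Instability:} If $1/2\le s<3/2$, there are data arbitrarily close to $U_*$ in $H^s_{\rm per}\cap W^{1,\infty}$ whose solutions leave $H^s_{\rm per}$ in finite time.
\end{enumerate}
\end{theorem}

Parts (1) and (2) show that the linear growth found in \cite{GP19} saturates, and that the worst-case level of saturation is exactly $\delta^{3/4}$. For $s<1/2$ and $t\ge1$ the distance in $H^s$ also remains small, see Remark \ref{rem-Hs}.

Let us compare this with other equations having peaked waves. The Camassa--Holm peakon is orbitally stable in $H^1$ \cite{CS} and unstable in $W^{1,\infty}$ \cite{NP}. Instability in $W^{1,\infty}$ also holds for the peaked wave of a model of Hunter--Saxton type \cite{NPW}. The closest relative of \eqref{redOst} is the Degasperis--Procesi equation, of which it is a short-wave limit. There, $L^2$ stability of the peakon was proved by Lin and Liu \cite{LL} for nonnegative momentum density, and by Khorbatly and Molinet \cite{KM} for momentum density that is first negative and then positive. These hypotheses exclude shocks. They allow one to use two conserved quantities, both of which fail to be conserved in our setting.

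The main difficulty is that a shock which is faster than the wave \emph{increases} the natural energy. We find an invariant region which confines such shocks, and subtract from the energy a correction supported near the crest. The corrected energy is decreasing up to a negligible error, and it is still coercive. The correction is in the spirit of the kinetic formulation \cite{LPT} and of adapted entropies \cite{AP}.

Section \ref{sec-2} collects properties of the wave and of entropy solutions. Part (1) of Theorem \ref{main} is proved in Section \ref{sec-3}, and parts (2) and (3) in Section \ref{sec-4}.

\section{Peaked periodic wave and entropy solutions}\label{sec-2}

The scaling $u(x,t)=\alpha^2\tilde u(x/\alpha,\alpha t)$ with $\alpha=\pi/3$ preserves \eqref{redOst}. It changes the period to $6$ and the wave speed to $1$. We use these variables from now on and place the crest at $x=0$. The wave profile becomes
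$$U=1-\rho=\frac{z^2-3}{6},\qquad \rho(x):=\frac{x(6-x)}6,\qquad z:=x-3,\qquad x\in[0,6],$$
where $U$ and $\rho$ are continued periodically. Spatial integrals, the norms $\|\cdot\|_p$ of $L^p$ and the inner product $\langle\cdot,\cdot\rangle$ are taken over one period. We have
\begin{equation}\label{explicit}
g_*:=\partial_x^{-1}U=\rho\rho'=-\frac{z\rho}3,\qquad \partial_x^{-2}U=\frac{\rho^2}2-\frac35,\qquad \|U\|_2^2=\frac65 .
\end{equation}
Moreover, $|U'|\le1$ and $|g_*|\le\min\{\rho,1/\sqrt3\}$. The notation $A\lesssim B$ means $A\le CB$. The constants $c,C>0$ and those implicit in $O(\cdot)$ are absolute. We write $f_\pm=\max\{\pm f,0\}$.

For a function $u$ with zero mean, set
$$g:=\partial_x^{-1}u,\qquad h:=\partial_x^{-2}u,\qquad Q:=\int u^2dx,\qquad H:=-\int\Big(g^2+\frac{u^3}3\Big)dx,$$
and let $D:=\frac65-Q$. The distribution $U''$ equals $1/3$ minus twice the Dirac mass at the crest. Hence $\langle u,U(\cdot-b)\rangle=-2h(b)$, and as in \cite{CS,LL} we get
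$$0\le\|u-U(\cdot-b)\|_2^2=Q+\tfrac65+4h(b),\qquad b\in\mathbb R.$$
It follows that
\begin{equation}\label{hmin}
\min h+\frac Q{12}\ge-\frac12+\frac D6 .
\end{equation}

\begin{definition}\label{def-entropy}
For bounded $u_0$ with zero mean, an entropy solution is a locally bounded function $u\in C([0,\infty),L^1)$ with zero mean and $u(0)=u_0$, which solves $u_t+(u^2/2)_x=g$ in the sense of Kruzhkov \cite{Kr}. For $u_0\in\dot L^2_{\rm per}$, it is the limit in $C([0,T],L^1)$, for every $T$, of the solutions with bounded data converging to $u_0$ in $L^2$.
\end{definition}

Existence and uniqueness follow by Picard iteration from Kruzhkov's $L^1$ estimate and the bound $\|g\|_\infty\le\|u\|_1$. The same estimate gives
$$\|u(t)-\tilde u(t)\|_1\le e^{6t}\|u_0-\tilde u_0\|_1$$
for two solutions, so the limit in the definition exists. The bounds in Theorem \ref{main}(1) are preserved under this limit. We therefore assume that $u_0$ is bounded, and no estimate below depends on $\|u_0\|_\infty$. Since $\langle u,g\rangle=0$, the entropy inequality shows that $Q$ is non-increasing.

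The function $g$ is the Lipschitz viscosity solution of
\begin{equation}\label{HJ}
g_t+\tfrac12g_x^2=h+\tfrac1{12}Q,
\end{equation}
and the potential $h$ is $C^{1,1}$ in $x$. We use the following standard consequences of the Lax--Oleinik formula, see \cite[Ch.~6]{CaS} and \cite[Ch.~11]{Daf}. Along every Lipschitz curve $X(\tau)$,
\begin{equation}\label{LO}
\frac{d}{d\tau}g(X,\tau)\le\tfrac12(X')^2+h(X,\tau)+\tfrac1{12}Q .
\end{equation}
From each point $(x,t)$ with $t>0$ there issues a \emph{backward characteristic} $X$, defined on $[0,t]$, along which equality holds in \eqref{LO}. It satisfies $X''=g(X,\tau)$, and $X'(t)$ can be chosen as either of $u(x\pm,t)$. For $0<\tau<t$, the function $u(\cdot,\tau)$ is continuous at $X(\tau)$ with value $X'(\tau)$. Backward characteristics from different points at time $t$ do not meet at positive times.

\begin{lemma}\label{lem-basic}
If $\delta:=\|u_0-U\|_2\le\frac12$, then
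$$\|u(t)-U(\cdot-t)\|_2\le\delta e^{t/2}\quad\text{for } t\ge0,\qquad |u|\le C,\quad u_x\le C\quad\text{for } t\ge1 .$$
\end{lemma}

\begin{proof}
Let $v=u-U(\cdot-t)$. Testing the equation with $U(\cdot-t)$ and using $(U-1)U'=g_*$ gives $\frac d{dt}\langle u,U(\cdot-t)\rangle=\frac12\langle v^2,U'(\cdot-t)\rangle$. Since $Q$ is non-increasing, $\frac d{dt}\|v\|_2^2\le\|v\|_2^2$. This proves the first bound.

Let $d(\tau)>0$ be the distance between two backward characteristics, with $d(t)\le6$. Then $|d''|\le2\|g\|_\infty\le C$. For $t\ge\frac12$, the inequality $d(t-\frac12)\ge0$ gives $d'(t)\le C$. So $u(t)$ has bounded oscillation and zero mean, whence $|u|\le C$. For $t\ge1$ we now have $d''\le Cd$ on $[t-\frac12,t]$. Thus $P=d'/d$ satisfies $P'\le C-P^2$ there, which implies $P(t)\le C$.
\end{proof}

Let $f$ be periodic with $f'\le C$, and let $0<\ell\le1$. If $f(x_0)\ge\ell$, then $f\ge\ell/2$ on $[x_0-c\ell,x_0]$. If $f(x_0)\le-\ell$, then $f\le-\ell/2$ on $[x_0,x_0+c\ell]$. Consequently, whenever the right-hand sides are small,
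\begin{equation}\label{interp}
\|f\|_\infty^2\lesssim\|f\|_1,\qquad \|f\|_\infty^3\lesssim\|f\|_2^2,\qquad \|f\|_\infty^4\lesssim\int\rho f^2dx .
\end{equation}

By Lemma \ref{lem-basic}, $u$ has locally bounded variation for $t\ge1$. Let $x_j$ be the jump points of $u(\cdot,t)$, with left and right limits $u_j^->u_j^+$. Define a nonnegative measure $\mu=\mu_t$ by
$$\int\psi(x,\xi)\,d\mu:=\frac12\sum_j\int_{u_j^+}^{u_j^-}\psi(x_j,\xi)(\xi-u_j^+)(u_j^--\xi)\,d\xi .$$
Let $\eta$ and $q$ be $C^1$ functions of $u$ and of finitely many periodic Lipschitz functions of $(x,t)$. Assume that $\eta_u$ is locally Lipschitz and $q_u=u\eta_u$. The chain rule in $BV$ \cite[Theorem 3.96]{AFP} and the Rankine--Hugoniot condition give, for a.e.\ $t\ge1$,
\begin{equation}\label{chain}
\frac d{dt}\int\eta\,dx=\int(\eta_t+q_x+g\eta_u)\,dx-\int\eta_{uu}\,d\mu .
\end{equation}
Here $\eta_t$ and $q_x$ are taken at fixed $u$. We apply this to $u^2$ and $u^3/3$, and note that $\frac d{dt}\int g^2dx=-\int gu^2dx$ by \eqref{HJ}. This yields
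\begin{equation}\label{balance}
D'=2\int d\mu=\frac16\sum_j(u_j^--u_j^+)^3,\qquad H'=2\int\xi\,d\mu .
\end{equation}

\section{Nonlinear stability of the peaked periodic wave}\label{sec-3}

Let $\delta=\|u_0-U\|_2>0$ be sufficiently small and put
$$\eps:=\delta|\log\delta|,\qquad d_1(t):=\inf_a\|u(t)-U(\cdot-a)\|_1 .$$
Lemma \ref{lem-basic} proves Theorem \ref{main}(1) for $t\le1$ and gives $d_1(1)\lesssim\delta$. Let $[1,t_*)$ be the maximal interval on which $d_1<\eps$. We work on this interval. In Sections \ref{sub-1}--\ref{sub-4} we show that $t_*=\infty$, and in Section \ref{sub-5} we obtain the sharp bounds.

\subsection{Decomposition and energy}\label{sub-1}

Let $a_*$ attain $d_1(t)$. The function $a\mapsto\langle g,U(\cdot-a)\rangle$ is $O(d_1)$ at $a_*$, and its derivative is $\langle u,U(\cdot-a)\rangle=\frac65+O(\eps+|a-a_*|)$. So it has a locally unique zero $a(t)=a_*+O(d_1)$, which is Lipschitz in $t$ by the implicit function theorem. We set
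$$v(x,t):=u(a(t)+x,t)-U(x),\qquad G:=\partial_x^{-1}v .$$
Since $\langle g_*,U\rangle=0$, we have $\langle G,1\rangle=\langle G,U\rangle=0$. Also $v_x\le C$, and
\begin{equation}\label{D-G}
D=-2\langle U,v\rangle-\|v\|_2^2=\frac23\int_0^6zG\,dx-\|v\|_2^2 .
\end{equation}
By \eqref{interp} and the monotonicity of $Q$,
\begin{equation}\label{apriori}
\begin{gathered}
\|v\|_1+\|G\|_\infty+|D|\lesssim\eps,\qquad \|v\|_\infty\lesssim\eps^{1/2},\qquad \|v\|_2^2\lesssim\eps^{3/2},\\
D\ge-C\delta,\qquad 0\le D'\lesssim\eps^{3/2}.
\end{gathered}
\end{equation}
To see the last bound, note that a jump of size $\sigma$ lowers $v^3$ by at least $\sigma^3/4$. The total decrease of $v^3$ over a period equals its total increase, which is $O(\|v\|_2^2)$ because $v_x\le C$. Now use \eqref{balance}. At the initial time $t=1$ we have the better bounds
\begin{equation}\label{time1}
\|v(1)\|_2+|D(1)|\lesssim\delta,\qquad\|v(1)\|_\infty\lesssim\delta^{2/3}.
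\end{equation}

We introduce the energy
$$E:=(H+Q)(u)-(H+Q)(U)+\frac{D^2}{12}.$$
By \eqref{explicit}, $U$ is a critical point of $H+Q$ among functions with zero mean. Expanding, and using \eqref{balance}, we find
\begin{equation}\label{E}
E=\int\Big(\rho v^2-G^2-\frac{v^3}3\Big)dx+\frac{D^2}{12},\qquad E'=2\int\Big(\xi-1+\frac D6\Big)d\mu .
\end{equation}
In particular, $E(1)\lesssim\delta^2$. Shocks faster than $1-D/6$ increase $E$, and the next two subsections deal with them.

\subsection{An invariant region}\label{sub-2}

Let $C_0$ be a large absolute constant, fixed below, and define
$$\kappa:=C_0\delta^{2/3}e^{-t/4}+\delta^{5/4},\qquad\gamma:=1-\frac D6+\kappa,$$
$$w:=u-\gamma,\qquad V:=h+\frac Q{12}+\frac{\gamma^2}2 .$$
From \eqref{apriori} we get
\begin{equation}\label{gamma}
-\kappa/2\le\gamma'\le0,\qquad 1-C\eps\le\gamma\le1+C\delta^{2/3}.
\end{equation}
From \eqref{hmin} and $\gamma^2/2\ge\gamma-1/2$ we get
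\begin{equation}\label{V}
V\ge h-\min h+\kappa .
\end{equation}
Along a backward characteristic, equality in \eqref{LO} gives
\begin{equation}\label{char}
w'=g-\gamma',\qquad g'=\gamma w+\tfrac12w^2+V .
\end{equation}

Define $k_0=k_0(g,\gamma)\ge0$ and $K$ by
$$\gamma k_0^2+\tfrac23k_0^3=g_+^2,\qquad K:=\tfrac12k_0^2 .$$
Then $k_0\le g_+/\sqrt\gamma\le0.6$. For $g>0$, implicit differentiation gives
\begin{equation}\label{k}
\begin{gathered}
K_g=k_0\,\partial_gk_0=\frac g{\gamma+k_0},\qquad K_\gamma\le0,\\
\partial_gk_0=\frac{\sqrt{\gamma+2k_0/3}}{\gamma+k_0}\in[\tfrac12,2],\qquad\partial_\gamma k_0=-\frac{k_0}{2(\gamma+k_0)}\in[-\tfrac12,0].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-region}
On $[1,t_*)$ we have $w\le k_0-\frac12g_-$ and $V\ge K$.
\end{lemma}

\begin{proof}
Let $y:=w-k_0+\frac12g_-$ and $Z(t):=\sup_xy_+$. At $t=1$, with $x$ measured from $a(1)$, the bounds \eqref{time1} give $w\le-\rho+C\delta^{2/3}-\kappa$ and $g_-\le\rho+C\delta$. Here $C$ does not depend on $C_0$. We fix $C_0$ so large that $Z(1)=0$.

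We claim that
\begin{equation}\label{VK}
V\ge K+\kappa-CZ .
\end{equation}
Where $g\le0$, this follows from \eqref{V}. If $g(x)>0$, let $x_0$ be the nearest zero of $g$ to the left of $x$. On $(x_0,x)$ we have $g_x=u\le\gamma+k_0+Z$, so $\partial_xK=K_gu\le g(1+Z/\gamma)$. Integration gives $K(x)\le(h(x)-h(x_0))(1+Z/\gamma)$. Together with \eqref{V} and $|h|\le C$, this proves \eqref{VK}.

Now follow a backward characteristic, and consider times at which $y>0$. If $g>0$, then $w>k_0$, so \eqref{char} and \eqref{VK} give $g'\ge k_0(\gamma+k_0)+\kappa-CZ$. By \eqref{k} and \eqref{gamma},
$$y'=g-(1+\partial_\gamma k_0)\gamma'-(\partial_gk_0)g'\le|\gamma'|-\tfrac12\kappa+CZ\le CZ .$$
If $g<0$, then $w>g/2$, so $g'\ge\gamma g/2+\kappa$ and
$$y'=g-\gamma'-\tfrac12g'\le(1-\gamma/4)g+|\gamma'|-\tfrac12\kappa\le0 .$$
If $g=0$, then $w>0$ and $g'>0$, so such times are isolated. Hence $Z(t)\le C\int_1^tZ\,d\tau$, and $Z\equiv0$ by Gronwall's inequality. The second assertion follows from \eqref{VK}.
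\end{proof}

\subsection{The Lyapunov function}\label{sub-3}

Fix a constant $\lambda\in(0,\infty]$ such that $w\le\lambda$ on $[1,t_*)$. We first use $\lambda=\infty$; a finite value is needed only in Section \ref{sub-5}. All estimates are uniform in $\lambda$. Define
$$k:=\min\{k_0,\lambda\},\qquad p:=(w+k)_+,\qquad R:=\frac16\int p^2(2k-w)\,dx .$$
By Lemma \ref{lem-region}, $w\le k$. Thus $R\ge0$, and $p>0$ implies $g>0$.

\begin{lemma}\label{lem-Lyap}
We have $(E-2R)'\le\kappa D'$. Consequently, $E-2R\le C\delta^2$ on $[1,t_*)$.
\end{lemma}

\begin{proof}
Write $\zeta:=\xi-\gamma$ and $\varphi:=\frac12(k^2-\zeta^2)\mathbf 1_{\{\zeta>-k\}}$. We apply \eqref{chain} in the fixed frame, with
$$\eta=\int_{-\infty}^u\varphi\,d\xi=\tfrac16p^2(2k-w),\qquad q=\int_{-\infty}^u\xi\varphi\,d\xi .$$
This gives
$$R'=\int p\,\Pi\,dx+\int_{\{\zeta>-k\}}\zeta\,d\mu ,$$
where $p\,\Pi=\int_{-\infty}^u(\varphi_t+\xi\varphi_x+g\varphi_\xi)\,d\xi$, that is,
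$$\Pi=kk_t+\gamma kk_x+\tfrac12(w-k)(kk_x-g+\gamma').$$

We show that $\Pi\ge0$ a.e.\ on $\{p>0\}$. Where $k=\lambda$, we have $\Pi=\frac12(k-w)(g-\gamma')\ge0$. Where $k=k_0$, equations \eqref{HJ} and \eqref{k} give
$$kk_x-g=K_g(w-k),\qquad kk_t+\gamma kk_x=K_g\big(V-\tfrac12w^2\big)+K_\gamma\gamma' .$$
Therefore
$$\Pi=K_g\big[(V-K)+k(k-w)\big]+\gamma'\big[K_\gamma-\tfrac12(k-w)\big].$$
Both terms are nonnegative by Lemma \ref{lem-region}, \eqref{gamma} and \eqref{k}.

By \eqref{E} and \eqref{balance}, $E'=2\int\zeta\,d\mu+\kappa D'$. Since $k\ge0$, we conclude that
$$(E-2R)'\le2\int_{\{\zeta\le-k\}}\zeta\,d\mu+\kappa D'\le\kappa D' .$$
Finally, $E(1)-2R(1)\le C\delta^2$, and \eqref{apriori} gives
$$\int_1^t\kappa D'\,d\tau\lesssim\delta^{2/3}\eps^{3/2}+\delta^{5/4}\eps=o(\delta^2).\qedhere$$
\end{proof}

\subsection{Coercivity}\label{sub-4}

From now on $x$ is measured from $a(t)$, so that $g=g_*+G$ and $w=v-\rho+1-\gamma$.

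\begin{lemma}\label{lem-coercive}
Let $f:=v-p-D/12$. On $[1,t_*)$ we have $f_x\le C$, $\|f\|_\infty\lesssim\eps^{1/2}$, and
\begin{equation}\label{coercive}
\int\rho f^2dx\lesssim\delta^2,\qquad\Big\|G-\frac D{12}z\Big\|_{L^2(0,6)}\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the truncated perturbation.} Put
$$\tilde v:=v-p=\min\{v,\ \rho-k+\gamma-1\}.$$
Since $k$ is Lipschitz in $x$, we have $\tilde v_x\le C$. By \eqref{gamma},
\begin{equation}\label{upper}
\tilde v\le\rho+C\delta^{2/3}.
\end{equation}
We also have $k\le(g_*)_++C\eps$, and \eqref{explicit} shows that $\rho-(g_*)_+\ge\rho^2/3$. Hence $v>\tilde v\ge\rho^2/3-C\eps$ on $\{p>0\}$. It follows that
\begin{equation}\label{support}
\tilde v\ge-C\eps,\qquad\rho\lesssim\eps^{1/4},\qquad p\le|v|+C\eps\qquad\text{on }\{p>0\}.
\end{equation}
In particular, $p$ and $\tilde v$ obey the same $L^1$, $L^2$ and $L^\infty$ bounds as $v$ in \eqref{apriori}.

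\emph{Step 2: the correction cancels the contribution of $p$.} We have $2R=\int p^2(k-p/3)\,dx$, and $\rho-k-\tilde v=1-\gamma$ on $\{p>0\}$. Substituting $v=\tilde v+p$ into \eqref{E} gives the identity
$$E-2R=\int\Big(\rho\tilde v^2-G^2-\frac{\tilde v^3}3\Big)dx+\frac{D^2}{12}+\int p\big[\tilde v(2\rho-\tilde v)+(1-\gamma)p\big]dx .$$
By \eqref{upper} and \eqref{support}, $\tilde v(2\rho-\tilde v)\ge-C(\eps\rho+\delta^{4/3})$ on $\{p>0\}$. So the last integral is at least
$$-C\big(\eps^{9/4}+\eps\delta^{4/3}+\delta^{2/3}\eps^{3/2}\big)=-o(\delta^2).$$

\emph{Step 3: Legendre expansion.} On $[0,6]$ let $\tilde G(x):=G(x)-\int_3^xp\,dx'$, so that $\tilde G'=\tilde v$. By \eqref{support}, $\tilde G-G$ is $O(\eps)$ and is supported in a set of measure $O(\eps^{1/4})$. In particular, $\|G\|_2^2=\|\tilde G\|_2^2+O(\eps^{9/4})$.

The Legendre polynomials $P_n(z/3)$ are eigenfunctions of $-\partial_x\rho\,\partial_x$ with eigenvalues $n(n+1)/6$. The first three are $1$, $z/3$ and $U$. Write
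$$\tilde G=a_0+a_1z+a_2U+\Gamma,\qquad N:=\int\rho(\Gamma')^2dx ,$$
where $\Gamma$ is orthogonal to quadratic polynomials. Then $\|\Gamma\|_2^2\le N/2$. From $\langle G,1\rangle=\langle G,U\rangle=0$, \eqref{D-G} and $\int_0^6z^2dx=18$ we obtain
\begin{equation}\label{modes}
|a_0|+|a_2|+|a_1-D/12|\lesssim\eps^{5/4}.
\end{equation}
The first three eigenvalues are $0$, $\frac13$ and $1$. Therefore
$$\int(\rho\tilde v^2-\tilde G^2)\,dx+\frac{D^2}{12}=-6a_0^2-12a_1^2+\frac{D^2}{12}+N-\|\Gamma\|_2^2\ge\frac N2-o(\delta^2).$$
For the cubic term, we use $\Gamma'=\tilde v+O(\eps)$ and \eqref{upper}:
$$\int\tilde v^3dx\le\int(\Gamma')^3dx+C\eps^{5/2}\le N+C\delta^{2/3}\eps^{3/2}.$$
Altogether, $E-2R\ge N/6-o(\delta^2)$, and Lemma \ref{lem-Lyap} gives $N\lesssim\delta^2$. By \eqref{modes}, we have $f=\Gamma'+O(\eps^{5/4})$ and $\|G-Dz/12-\Gamma\|_2\lesssim\eps^{9/8}$. This proves \eqref{coercive}.
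\end{proof}

\begin{lemma}\label{lem-global}
We have $t_*=\infty$, and $\|v(t)\|_1\lesssim\delta|\log\delta|^{1/2}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Take $\lambda=\infty$. We split the period at $\rho=\delta$ and use Lemma \ref{lem-coercive} with the Cauchy--Schwarz inequality:
$$\|f\|_1\lesssim\delta\eps^{1/2}+\delta\Big(\int_{\{\rho>\delta\}}\frac{dx}\rho\Big)^{1/2}\lesssim\delta|\log\delta|^{1/2}.$$
Since $v$ has zero mean, $\|p\|_1+D/2=-\int f\,dx$. Because $D\ge-C\delta$, both $\|p\|_1$ and $|D|$ are $O(\delta|\log\delta|^{1/2})$, and so is $\|v\|_1$. Thus $d_1\le\eps/2$ on $[1,t_*)$. By continuity of $d_1$, we get $t_*=\infty$.
\end{proof}

\subsection{Sharp bounds}\label{sub-5}

Lemma \ref{lem-global} and \eqref{interp} already give Theorem \ref{main}(1) up to a power of $|\log\delta|$. The following one-sided estimate allows us to remove the logarithm.

\begin{lemma}\label{lem-onesided}
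We have $v\le C\delta^{1/2}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\hat G(x,t):=G(x,t)-(x-3)D/12$ for $x\in[-1,6]$. We shall prove that
\begin{equation}\label{increment}
\hat G(x,t)-\hat G(x',t)\le C\delta\qquad\text{for }0\le x'<x\le6 .
\end{equation}
By periodicity of $v$, this gives $\int_I(v-D/12)\,dx\le C\delta$ for every interval $I$ of length at most $6$. If $v(x_0)=\ell\ge\delta^{1/2}$, then $v-D/12\ge\ell/4$ on an interval of length $c\ell$. Hence $\ell^2\lesssim\delta$, as required.

\emph{Step 1: the speed of the frame.} By \eqref{HJ} and \eqref{explicit},
$$G_t=(a'-1)(U+v)+\rho v-\tfrac12v^2+\partial_x^{-1}G-\tfrac1{12}D .$$
We take the inner product with $U$ and use $\langle G_t,U\rangle=0$. By \eqref{coercive},
$$\langle\rho v+\partial_x^{-1}G,U\rangle=-\langle G,(\rho U)'+g_*\rangle=\tfrac15D+O(\delta),$$
since $-\int_0^6z[(\rho U)'+g_*]\,dx=\frac{12}5$. Therefore
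\begin{equation}\label{speed}
a'=1-\tfrac16D+O(\delta).
\end{equation}

\emph{Step 2: variation of $\hat G$ along curves.} Let $y(\tau)\in[-1,6]$ be a Lipschitz curve with $|y'+\rho(y)|\lesssim\eps^{1/2}$, and put $\nu:=y'+\rho(y)+a'-1$. Applying \eqref{LO} to the curve $a+y$ and using \eqref{explicit}, we find
$$\frac d{d\tau}G(y,\tau)\le\tfrac12\nu^2+(a'-1)U(y)+(\partial_x^{-1}G)(y)-\tfrac1{12}D .$$
By \eqref{speed}, \eqref{coercive} and \eqref{apriori}, respectively,
\begin{align*}
(a'-1)U&=a'-1+\tfrac16D\rho+O(\delta\rho),\\
\partial_x^{-1}G&=(\partial_x^{-1}G)(0)-\tfrac14D\rho+O(\delta\rho^{1/2}),\\
-\tfrac1{12}\tfrac d{d\tau}[(y-3)D]&=\tfrac1{12}D\rho+O(\eps^{3/2}).
\end{align*}
In the second line we used that $\hat G$ has zero mean on $[0,6]$. The three multiples of $D\rho$ cancel. Thus
\begin{equation}\label{curve}
\frac d{d\tau}\hat G(y,\tau)\le\tfrac12(y'+\rho(y))^2+b(\tau)+O\big(\delta\rho(y)^{1/2}+\eps^{3/2}\big),
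\end{equation}
where $b$ does not depend on the curve. Equality holds for backward characteristics, which in the moving frame satisfy $y'=-\rho(y)+O(\eps^{1/2})$.

\emph{Step 3: comparison of two curves.} Let $r:=\delta\eps^{-1/2}$ and $T:=|\log\delta|^3$. Since $|\hat G_x|\lesssim\eps^{1/2}$, it suffices to prove \eqref{increment} for $r\le x<6$. Let $X$ be a backward characteristic in the moving frame with $X(t)=x'$. Let $Y$ solve $Y'=-\rho(Y)$ with $Y(t)=x$, and put $\Delta(\tau):=\hat G(Y,\tau)-\hat G(X,\tau)$. Let $s_0\ge\max\{1,t-T\}$ be minimal such that $X\le Y$ on $[s_0,t]$.

For a large constant $C_1$, we have $X'\le-\rho(X)/2$ outside the set $\mathcal Z:=\{\rho\le C_1\eps^{1/2}\}$. So on $[s_0,t]$ the curve $X$ stays in $[-C\eps^{1/2},6)$. It passes between the components of $\mathcal Z$ at $0$ and at $6$ at most once, and spends a time $O(|\log\delta|)$ outside $\mathcal Z$. It follows that
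$$\int_{s_0}^t\big[\rho(X)^{1/2}+\rho(Y)^{1/2}\big]d\tau\lesssim\int_0^6\rho^{-1/2}dx+\eps^{1/4}T\lesssim1 .$$
Since $\eps^{3/2}T\lesssim\delta$, \eqref{curve} yields
\begin{equation}\label{Delta}
\Delta(t)\le\Delta(s)-\frac12\int_s^t(X'+\rho(X))^2d\tau+C\delta,\qquad s\in[s_0,t].
\end{equation}

If $X(s_0)=Y(s_0)$, then $\Delta(s_0)=0$. If $s_0=1$, then $\Delta(s_0)\le C\delta$ by \eqref{time1}. In both cases \eqref{increment} follows.

In the remaining case $s_0=t-T$, and we may assume $\Delta(t)>0$. Since $|\Delta|\lesssim\eps$, \eqref{Delta} gives $\int_{s_0}^t(X'+\rho(X))^2d\tau\lesssim\eps$. There is an interval $J\subset[t-T,t-T/2]$ of length $T/5$ on which $X$ stays in one component of $\mathcal Z$. Then $\int_J\rho(X)X'\,d\tau=O(\eps)$, and hence $\int_J\rho(X)^2d\tau\lesssim\eps$. At some $s\in J$ we therefore have $\rho(X(s))^2\lesssim\eps/T\le r^2$. So $X(s)$ is within $O(r)$ of $0$ or of $6$. Also $6-Y(s)\le r$, because $x\ge r$ and $t-s\ge T/2$. Consequently,
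$$\Delta(s)\le C\delta+\big(\hat G(6,s)-\hat G(0,s)\big)_+=C\delta+\tfrac12D(s)_-\le C\delta .$$
Now \eqref{Delta} gives \eqref{increment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{lem-onesided} and \eqref{gamma}, $w=v-\rho+1-\gamma\le C_2\delta^{1/2}$ for all $t\ge1$. We may therefore apply Lemma \ref{lem-coercive} with $\lambda=C_2\delta^{1/2}$. For this choice $p\le2\lambda$. Moreover, $p>0$ implies $w>-\lambda$, and hence $\rho\lesssim\delta^{1/2}$. Thus
$$\|p\|_\infty\lesssim\delta^{1/2},\qquad\|p\|_2^2\lesssim\delta^{3/2}.$$
By \eqref{coercive} and \eqref{interp}, $\|f\|_\infty\lesssim\delta^{1/2}$. Splitting the period at $\rho=\delta^{1/2}$, we obtain
$$\|f\|_2^2\lesssim\delta^{1/2}\|f\|_\infty^2+\delta^{-1/2}\int\rho f^2dx\lesssim\delta^{3/2}.$$
Since $v=f+p+D/12$ and $|D|\lesssim\eps$, we conclude that $\|v\|_2\lesssim\delta^{3/4}$ and $\|v\|_\infty\lesssim\delta^{1/2}$ for all $t\ge1$.
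\end{proof}

\begin{remark}\label{rem-Hs}
For $t\ge1$ the total variation of $v$ is bounded, so its Fourier coefficients are $O(1/|n|)$. Splitting the Fourier series at $|n|=\|v\|_2^{-2}$ gives
$$\|v\|_{H^s}\le C_s\|v\|_2^{1-2s}\le C_s'\,\delta^{3(1-2s)/4},\qquad 0\le s<\tfrac12 .$$
\end{remark}

\section{Sharpness and nonlinear instability}\label{sec-4}

We use solutions with two peaks per period. They are analogues of the two-peakon solutions of the Degasperis--Procesi equation, for which the collision of a peakon and an antipeakon creates a shock \cite{Lu}.

\begin{lemma}\label{lem-two}
Let $d:=x_2-x_1\in(0,6)$, and suppose that
\begin{equation}\label{ODE}
x_1'=1-(1-\theta)\rho(d),\qquad x_2'=1-\theta\rho(d),\qquad\theta'=-2\theta(1-\theta)\rho'(d).
\end{equation}
Then $u=\theta U(x-x_1)+(1-\theta)U(x-x_2)$ is a Lipschitz, and hence entropy, solution. The quantity $I:=\theta(1-\theta)\rho(d)^2$ is constant, and $(d')^2=\rho(d)^2-4I$.
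\end{lemma}

\begin{proof}
Let $F:=u_t+uu_x-g$. Between the peaks $u_{xx}=1/3$, so $F_{xx}=3u_xu_{xx}-u_x=0$. The first two equations in \eqref{ODE} say that $x_j'=u(x_j)$, which makes $F$ continuous. The jump of $F_x$ at a peak equals $\frac d{dt}[u_x]+[u_x^2]$, where brackets denote jumps. The one-sided slopes are
$$u_x(x_1\pm)=\mp\theta+(1-\theta)\rho'(d),\qquad u_x(x_2\pm)=\mp(1-\theta)-\theta\rho'(d).$$
So both jumps of $F_x$ vanish by the third equation. Thus $F$ is affine and periodic with zero mean, that is, $F=0$. The last assertions follow from \eqref{ODE} and $d'=(1-2\theta)\rho(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Take $x_1(0)=-3$, $x_2(0)=0$ and $\theta(0)=\theta_0$ with $|\theta_0|$ small. Then $I=\frac94\theta_0(1-\theta_0)$ and $u_0-U=\theta_0[U(\cdot+3)-U]$. The norm of $u_0-U$ in each of the spaces $L^2$, $W^{1,\infty}$ and $H^s$, $s<3/2$, is a constant multiple of $|\theta_0|$.

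Let $\theta_0>0$, so that $I$ is comparable to $\delta$. Then $d$ increases until $\rho(d)=2\sqrt I$. This happens at a finite time, because the zero of $\rho^2-4I$ is simple. This time tends to infinity as $\theta_0\to0$, because $\theta'\le2\theta$. At this time $\theta=1/2$, so $|u_x|\le1$ and $\max u=1-\sqrt I$. For every $a$, the function $u-U(\cdot-a)$ has Lipschitz constant at most $2$ and is at most $-\sqrt I$ at $x=a$. Its $L^\infty$ norm is therefore at least $I^{1/2}$, and its $L^2$ norm is at least $cI^{3/4}$. This proves (2).

Let $\theta_0<0$, so that $I<0$. Then $d'\ge2\sqrt{|I|}$, and $d$ reaches $6$ at a finite time $t_1$. As $t\to t_1$ we have $\theta\rho(d)\to-\sqrt{|I|}$ and $\rho(d)/(6-d)\to1$. Since the entropy solution is continuous in $L^1$,
$$u(x,t_1)=\big(U+\sqrt{|I|}\,U'\big)(x-x_2(t_1)).$$
This function has a jump of size $2\sqrt{|I|}$, so it does not belong to $H^{1/2}_{\rm per}$. This proves (3).
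\end{proof}

\section{Discussion}

Theorem \ref{main} reconciles the linear instability of \cite{GP19,GP20} with the nonlinear dynamics. The linearized flow compresses perturbations towards the crest, and this makes their $L^2$ norm grow. In the nonlinear flow the perturbation stays almost bounded in $L^1$ by Lemma \ref{lem-global}, while its slope is bounded from above. The compression therefore stops when the height and the width are both of order $\delta^{1/2}$, which corresponds to the $L^2$ norm $\delta^{3/4}$.

We do not know whether the logarithm in the $L^1$ bound of Lemma \ref{lem-global} is necessary. Our proof of coercivity uses that the perturbation has the same period as the wave, so stability with respect to subharmonic perturbations remains open. The same question is also open, as far as we know, for entropy solutions near the Degasperis--Procesi peakon.

\begin{thebibliography}{99}

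\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AP} E. Audusse and B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005).

\bibitem{BD} G. Bruell and R. N. Dhara, Waves of maximal height for a class of nonlocal equations with homogeneous symbols, Indiana Univ. Math. J. 70 (2021).

\bibitem{CaS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CdR} G. M. Coclite and L. di Ruvo, Oleinik type estimates for the Ostrovsky--Hunter equation, arXiv:1403.2349.

\bibitem{CRR} G. M. Coclite, J. Ridder, and N. H. Risebro, A convergent finite difference scheme for the Ostrovsky--Hunter equation on a bounded domain, BIT 57 (2017).

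\bibitem{CS} A. Constantin and W. A. Strauss, Stability of peakons, Comm. Pure Appl. Math. 53 (2000).

\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{GP17} A. Geyer and D. E. Pelinovsky, Spectral stability of periodic waves in the generalized reduced Ostrovsky equation, Lett. Math. Phys. 107 (2017).

\bibitem{GP19} A. Geyer and D. E. Pelinovsky, Linear instability and uniqueness of the peaked periodic wave in the reduced Ostrovsky equation, SIAM J. Math. Anal. 51 (2019), 1188--1208.

\bibitem{GP20} A. Geyer and D. E. Pelinovsky, Spectral instability of the peaked periodic wave in the reduced Ostrovsky equations, Proc. Amer. Math. Soc. 148 (2020); arXiv:1903.09660.

\bibitem{GHJ} R. Grimshaw, K. Helfrich, and E. R. Johnson, The reduced Ostrovsky equation: integrability and breaking, Stud. Appl. Math. 129 (2012).

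\bibitem{GrP} R. Grimshaw and D. E. Pelinovsky, Global existence of small-norm solutions in the reduced Ostrovsky equation, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{JP} E. R. Johnson and D. E. Pelinovsky, Orbital stability of periodic waves in the class of reduced Ostrovsky equations, J. Differential Equations 261 (2016).

\bibitem{KM} B. Khorbatly and L. Molinet, On the orbital stability of the Degasperis--Procesi antipeakon-peakon profile, arXiv:1912.10895.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR-Sb. 10 (1970).

\bibitem{LL} Z. Lin and Y. Liu, Stability of peakons for the Degasperis--Procesi equation, Comm. Pure Appl. Math. 62 (2009).

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, J. Amer. Math. Soc. 7 (1994).

\bibitem{LPS} Y. Liu, D. Pelinovsky, and A. Sakovich, Wave breaking in the Ostrovsky--Hunter equation, SIAM J. Math. Anal. 42 (2010).

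\bibitem{Lu} H. Lundmark, Formation and dynamics of shock waves in the Degasperis--Procesi equation, J. Nonlinear Sci. 17 (2007).

\bibitem{NP} F. Natali and D. E. Pelinovsky, Instability of $H^1$-stable peakons in the Camassa--Holm equation, J. Differential Equations 268 (2020).

\bibitem{NPW} F. Natali, D. E. Pelinovsky, and S. Wang, Instability of the peaked travelling wave in a local model for shallow water waves, J. Nonlinear Waves 1 (2025), e10.

\bibitem{Ostrov} L. A. Ostrovsky, Nonlinear internal waves in a rotating ocean, Okeanologia 18 (1978).

\end{thebibliography}

\end{document}
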